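\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\p}{\partial}

\begin{document}

\title[H\"older regularity for porous media type equations]{A short proof of the H\"older regularity for non-variational porous media type equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chang-Lara and Santos on the H\"older continuity of viscosity solutions to porous media type equations in non-divergence form. The degeneracy is handled by one explicit test function, invariant under parabolic dilations, which can touch a super-solution only above a fixed height. The key measure estimate then follows from the classical weak Harnack inequality and one application of Vitali's covering lemma.
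\end{abstract}

\maketitle

\section{Introduction}

Let $u$ be a non-negative continuous function that evolves according to
\begin{equation}\label{eq:main}
\p_t u=\sum_{i,j=1}^n \big(u\,a_{ij}\p_{ij}u+b_{ij}\p_iu\,\p_ju\big)\quad\text{in } B_1\times(-1,0],
\end{equation}
where the symmetric matrices $(a_{ij}(x,t))$ and $(b_{ij}(x,t))$ have their eigenvalues in a fixed interval $[\lambda,\Lambda]\subset(0,\infty)$. No regularity is assumed on the coefficients, so the equation is understood as the pair of viscosity inequalities
\begin{equation}\label{eq:ineq}
u\cM^-_{\lambda,\Lambda}(D^2u)+\lambda|Du|^2\le \p_tu\le u\cM^+_{\lambda,\Lambda}(D^2u)+\Lambda|Du|^2,
\end{equation}
with $\cM^\pm_{\lambda,\Lambda}$ the Pucci operators. The diffusion vanishes together with $u$, and this prevents a direct application of the uniformly parabolic theory. Our purpose is to give a short proof of the following result.

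\begin{theorem}[Chang-Lara and Santos \cite{CLS}]\label{thm:main}
There exist $\alpha\in(0,1)$ and $C>0$, depending only on $n$, $\lambda$ and $\Lambda$, such that every solution $u\in\cC(B_1\times(-1,0])$ of \eqref{eq:ineq} with $0\le u\le1$ satisfies
\[
\|u\|_{\cC^\alpha(B_{1/2}\times(-1/2,0])}\le C.
\]
\end{theorem}

The model case $\p_tu=u\Delta u+|Du|^2$ is a porous media equation, for which we refer to the book of V\'azquez \cite{V}. In the variational setting, the continuity of solutions goes back to Caffarelli and Friedman \cite{CF}, and was extended to general equations in divergence form by DiBenedetto \cite{DB83}, among others. Viscosity solutions were studied by Caffarelli and V\'azquez \cite{CV} and by Br\"andle and V\'azquez \cite{BV}. Theorem \ref{thm:main} is the analogue of the Krylov--Safonov estimate \cite{KS} for this class, and the only earlier proof we know is the original one.

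Most of the work in \cite{CLS} goes into a measure estimate: a super-solution which is small at one point stays below a larger threshold on a set of definite measure. The paraboloids used there grow from the zero level, so they may meet $u$ at arbitrarily small heights, where the ellipticity is lost. This is overcome in four stages: an Aleksandrov--Bakelman--Pucci (ABP) lemma based on inf-convolutions and the area formula, a dyadic selection algorithm, a covering argument at a fixed time, and a second covering argument to integrate in time.

We use instead the test functions
\[
\varphi_{y,s}(x,t)=\frac13-\frac{|x-y|^2}{2\lambda(t-s)},\qquad t>s.
\]
They start at full height, concentrated at the vertex $(y,s)$, and then spread. Near their zero level they are strict sub-solutions, so \emph{every} contact with $u$ happens above a fixed height. The contact may occur at any distance from the vertex, but $\varphi_{y,s}$ looks the same at all scales. Hence the equation is uniformly parabolic in a cylinder whose size is comparable to that distance, and $\{u\le1/2\}$ fills a fixed fraction of it. Vitali's lemma finishes the estimate. This replaces all four stages. The only result we need from regularity theory is the weak Harnack inequality for uniformly parabolic equations, which is used in \cite{CLS} as well.

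Several ideas are borrowed. The alternative between an improvement from below and one from above, the proof of the latter, and the use of the gradient term to control contacts at small heights come from \cite{CLS}. Forcing the contact into the non-degenerate region with a singular test function is the idea behind the cusps of Imbert and Silvestre \cite{IS16}, who built on the sliding method of Savin \cite{S}. Arya and Julin \cite{AJ} also use adapted test functions, together with the area formula, for parabolic equations of $p$-Laplace type. Gathering measure at a scale that depends on the point, and adding it up with a covering, is due to Mooney \cite{M} in the elliptic setting. The function $\varphi_{y,s}$ is a Barenblatt-type pressure profile \cite{V} with its height frozen, and the final iteration is an instance of DiBenedetto's intrinsic scaling \cite{DB93}. Our contribution is the proof of the measure estimate.

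Section \ref{sec:pre} contains the definitions, the classical tools and the statements of the two improvement lemmas. These are proved in Sections \ref{sec:below} and \ref{sec:above}, and iterated in Section \ref{sec:proof}. We close with some comments in Section \ref{sec:end}.

\section{Preliminaries}\label{sec:pre}

\subsection{Notation}

For $z=(x,t)\in\R^n\times\R$ and $r>0$ we write
\[
Q_r(z):=B_r(x)\times(t-r^2,t],\qquad \cB_r(z):=B_r(x)\times(t-r^2,t+r^2),
\]
and $Q_r:=Q_r(0,0)$. The sets $\cB_r(z)$ are the balls of the metric $\max(|x-y|,|t-s|^{1/2})$, and their Lebesgue measure is $|\cB_r|=2|B_1|r^{n+2}$. A set $D$ is \emph{parabolic open} if for each $z\in D$ it contains some $Q_r(z)$. As in \cite{CLS}, we use the norm
\[
\|u\|_{\cC^\alpha(A)}:=\sup_A|u|+\sup_{\substack{(x,t),(y,s)\in A\\ (x,t)\ne(y,s)}}\frac{|u(x,t)-u(y,s)|}{(|x-y|+|t-s|)^\alpha},
\]
and $u\in\cC^\alpha_{loc}(D)$ means that this norm is finite on $B_r(x)\times(t-r,t]$ whenever $B_{2r}(x)\times(t-2r,t]\subset D$.

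The Pucci operators are
\[
\cM^-_{\lambda,\Lambda}(X):=\inf_{\lambda I\le A\le\Lambda I}\operatorname{tr}(AX),\qquad
\cM^+_{\lambda,\Lambda}(X):=\sup_{\lambda I\le A\le\Lambda I}\operatorname{tr}(AX),
\]
and we drop the subscripts when they are $\lambda,\Lambda$. Decreasing $\lambda$ only weakens \eqref{eq:ineq}, so we assume throughout that $\lambda\le1$. A constant is \emph{universal} if it depends only on $n$, $\lambda$ and $\Lambda$.

\subsection{Viscosity solutions}

A function $\varphi$, smooth near $z$, \emph{touches $u$ from below at $z$} if $\varphi(z)=u(z)$ and $\varphi\le u$ in some $Q_r(z)$. Touching from above is defined with the opposite inequality.

\begin{definition}\label{def:visc}
Let $D$ be parabolic open and let $u\in\cC(D)$ be non-negative.
\begin{enumerate}
\item $u$ is a \emph{super-solution} if, whenever $\varphi$ touches $u$ from below at $z$ and $\varphi(z)$, $D\varphi(z)$ are not both zero,
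\[
\p_t\varphi\ge\varphi\cM^-(D^2\varphi)+\lambda|D\varphi|^2\quad\text{at } z.
\]
\item $u$ is a \emph{sub-solution} if, whenever $\varphi$ touches $u$ from above at $z$ and $\varphi(z)>0$,
\[
\p_t\varphi\le\varphi\cM^+(D^2\varphi)+\Lambda|D\varphi|^2\quad\text{at } z.
\]
\end{enumerate}
A \emph{solution} of \eqref{eq:ineq} is a function with both properties.
\end{definition}

Every viscosity solution in the sense of \cite{CLS} is a solution in this sense. Indeed, suppose that one of the two inequalities fails at $z$. In a small cylinder $Q_r(z)$ it still fails, and either $\varphi>0$ or $D\varphi\neq0$ throughout. There $\max(\varphi,0)$ is a strict classical sub-solution (respectively, super-solution), with a smooth or empty free boundary, that touches $u$ at $z$. Such contacts are excluded by the definition in \cite{CLS}.

\begin{remark}\label{rem:scaling}
Both properties are preserved when $u$ is replaced by
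\[
M^{-1}u(x_0+rx,\ t_0+M^{-1}r^2t),\qquad M,r>0.
\]
\end{remark}

\subsection{The uniformly parabolic regime}

For $\kappa\in(0,1)$, let $\cS_\kappa(D)$ be the class of non-negative $w\in\cC(D)$ that satisfy
\[
\p_tw\ge\cM^-_{\kappa\lambda,\Lambda}(D^2w)\quad\text{in } D
\]
in the viscosity sense; that is, every function touching $w$ from below satisfies this inequality at the contact point. By the definition of the Pucci operators,
\begin{equation}\label{eq:pucci}
a\,\cM^-(X)\ge\cM^-_{\kappa\lambda,\Lambda}(X)\qquad\text{for } a\in[\kappa,1].
\end{equation}
Therefore, for a super-solution $u$ and a constant $m$,
\begin{equation}\label{eq:regime}
\kappa\le m\le u\le1\ \text{ in } D\qquad\Longrightarrow\qquad u-m\in\cS_\kappa(D).
\end{equation}

The next result is due to Krylov and Safonov \cite{KS}, and to Wang \cite{W} for viscosity super-solutions; see also the notes \cite{IS13}. We place the cylinders as in \cite[Theorem 2.1]{JS}.

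\begin{theorem}[Weak Harnack inequality]\label{thm:wh}
There exist $q,C>0$, depending only on $n,\lambda,\Lambda,\kappa$, such that every $w\in\cS_\kappa(Q_1)$ satisfies
\[
\Big(\int_{B_{1/2}\times(-1,-3/4)}w^q\Big)^{1/q}\le C\inf_{Q_{1/2}}w.
\]
\end{theorem}

We use it through the following standard consequence (compare \cite[Proposition 2.3]{JS}), whose proof we include for completeness.

\begin{lemma}[Growth lemma]\label{lem:growth}
Given $\kappa,\mu\in(0,1)$, there exist $\rho,\gamma\in(0,1/2]$, depending only on $n,\lambda,\Lambda,\kappa,\mu$, such that for every $w\in\cS_\kappa(Q_{2r}(z))$ and $h>0$,
\[
|\{w\ge h\}\cap Q_r(z)|\ge\mu|Q_r|\qquad\Longrightarrow\qquad w\ge\gamma h\ \text{ in } Q_{\rho r}(z).
\]
\end{lemma}

\begin{proof}
By scaling, let $z=(0,0)$, $r=1/2$ and $h=1$. Set $T_j:=(3/4)^j$ and fix $N$ with $T_N\le\mu/8$. The cylinder $B_{1/2}\times(-T_N,0]$ has measure at most $\mu|Q_{1/2}|/2$. So for some $0\le j<N$, the set $\{w\ge1\}$ has measure at least $\mu|Q_{1/2}|/(2N)$ in $B_{1/2}\times(-T_j,-3T_j/4)$. Theorem \ref{thm:wh}, applied to $w(x,T_jt)\in\cS_{\kappa T_N}(Q_1)$, gives $w\ge\gamma$ in $B_{1/2}\times(-T_j/4,0]$. We take $\rho:=\sqrt{T_N}$.
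\end{proof}

\subsection{Main result and overview of the strategy}

Along with Theorem \ref{thm:main} we obtain its local form, also stated in \cite{CLS}.

\begin{theorem}\label{thm:local}
There is a universal $\alpha\in(0,1)$ such that every solution of \eqref{eq:ineq} in a parabolic open set $D$ belongs to $\cC^\alpha_{loc}(D)$.
\end{theorem}

Both theorems follow by iterating the next two lemmas, which shrink the range of $u$ from one end or the other. Adding a constant to $u$ changes the equation, so we allow for a general range $[m,1]$. In both statements
\[
m\in[0,1),\qquad \omega:=1-m.
\]

\begin{lemma}[Improvement from below]\label{lem:below}
There exist universal $\eta,\rho,\theta\in(0,1/2]$ such that, for every super-solution $u$ in $Q_2$ with values in $[m,1]$,
\[
|\{u\le m+\omega/2\}\cap Q_1|<\eta|Q_1|\qquad\Longrightarrow\qquad u\ge m+\theta\omega\ \text{ in } Q_\rho.
\]
\end{lemma}

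\begin{lemma}[Improvement from above]\label{lem:above}
Given $\eta\in(0,1)$, there exist $\rho,\theta\in(0,1/2]$, depending only on $n,\lambda,\Lambda,\eta$, such that, for every sub-solution $u$ in $Q_2$ with values in $[m,1]$,
\[
|\{u\le m+\omega/2\}\cap Q_1|\ge\eta|Q_1|\qquad\Longrightarrow\qquad u\le1-\theta\omega\ \text{ in } Q_\rho.
\]
\end{lemma}

\section{Improvement from below}\label{sec:below}

The difficulty caused by the degeneracy is contained in the following statement.

\begin{lemma}[Measure estimate]\label{lem:measure}
There exists a universal $\eta\in(0,1/2]$ such that, for every super-solution $u$ in $Q_1$ with values in $[0,1]$,
\[
u(0,0)\le1/4\qquad\Longrightarrow\qquad|\{u\le1/2\}\cap Q_{1/2}|\ge\eta|Q_1|.
\]
\end{lemma}

\subsection{Test functions and contact points}

Given a vertex $(y,s)$, let
\[
\varphi(x,t)=\varphi_{y,s}(x,t):=\frac13-\frac{|x-y|^2}{2\lambda(t-s)},\qquad t>s.
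\]
Its derivatives are
\begin{equation}\label{eq:der}
D\varphi=-\frac{x-y}{\lambda(t-s)},\qquad
D^2\varphi=-\frac{I}{\lambda(t-s)},\qquad
\p_t\varphi=\frac\lambda2|D\varphi|^2=\frac{1/3-\varphi}{t-s}.
\end{equation}

\begin{lemma}\label{lem:contact}
If $\varphi_{y,s}$ touches a super-solution $u$ from below at $z^*$, then
\[
2\kappa\le u(z^*)\le\frac13,\qquad\text{where }\ \kappa:=\frac{\lambda}{6(\lambda+n\Lambda)}.
\]
\end{lemma}

\begin{proof}
The upper bound holds because $\varphi\le1/3$. Since $D\varphi\ne0$ on $\{\varphi=0\}$, Definition \ref{def:visc} applies. By \eqref{eq:der} it gives, at $z^*$,
\[
0\le(t-s)\big(\p_t\varphi-\varphi\cM^-(D^2\varphi)-\lambda|D\varphi|^2\big)=\frac{n\Lambda}{\lambda}\,\varphi-\Big(\frac13-\varphi\Big),
\]
which is the lower bound.
\end{proof}

\subsection{Proof of Lemma \ref{lem:measure} and Lemma \ref{lem:below}}

\begin{proof}[Proof of Lemma \ref{lem:measure}]
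Take $\kappa$ from Lemma \ref{lem:contact}, and $\gamma$ from Lemma \ref{lem:growth} for this $\kappa$ and $\mu=1/2$. Fix the universal constants
\[
\varepsilon:=\min(\kappa,\gamma/7),\qquad \delta:=\lambda\varepsilon/6\le1/4,\qquad c:=\tfrac14(\delta/2)^{n+2},
\]
and the sets
\[
E:=\{u\le1/2\}\cap Q_{1/2},\qquad V:=\{(y,s):\ -1/16<s<0,\ |y|^2<\lambda|s|/6\}.
\]
We claim that every $(y,s)\in V$ is the center of a ball $\cB=\cB_R(y,s)$, with $0<R\le1$, such that
\begin{equation}\label{eq:density}
|E\cap\cB|\ge c|\cB|.
\end{equation}
If $u(y,s)<1/2$, any sufficiently small ball is contained in $E$. So assume $u(y,s)\ge1/2$, write $\varphi=\varphi_{y,s}$, and note that $|y|<1/8$.

\medskip
\textbf{(1)} \emph{There is a contact point.} The set
\[
K:=\{(x,t)\in Q_1:\ t>s,\ u(x,t)\le\varphi(x,t)\}
\]
contains the origin, because $\varphi(0,0)>1/3-1/12=1/4$. On $K$ we have $\varphi\ge0$, hence $|x-y|^2\le t-s<1/16$. By continuity $u>1/3$ near $(y,s)$, so $t-s$ is bounded away from zero on $K$. Thus $K$ is compact. Let $z^*=(x^*,t^*)$ be a point of $K$ with the smallest time. Then $\varphi<u$ in $B_1\times(s,t^*)$, and by continuity
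\[
\varphi\le u\ \text{ in } B_1\times(s,t^*],\qquad \varphi(z^*)=u(z^*).
\]
Set $r:=\sqrt{t^*-s}$, so that $0<r<1/4$ and $|x^*-y|\le r$.

\medskip
\textbf{(2)} \emph{The equation is uniformly parabolic in $Q_{2\delta r}(z^*)$.} In this cylinder we have $|x-y|\le3r/2$ and $3r^2/4\le t-s\le r^2$. In particular, the cylinder is contained in $Q_{1/2}\cap\cB_{2r}(y,s)$, and \eqref{eq:der} gives $|D\varphi|\le2/(\lambda r)$ and $|\p_t\varphi|\le2/(\lambda r^2)$ there. Using Lemma \ref{lem:contact} in the last inequality,
\[
u\ge\varphi\ge u(z^*)-\frac{4\delta+8\delta^2}{\lambda}\ge u(z^*)-\varepsilon\ge\kappa\qquad\text{in } Q_{2\delta r}(z^*).
\]
By \eqref{eq:regime}, the function $w:=u-u(z^*)+\varepsilon$ belongs to $\cS_\kappa(Q_{2\delta r}(z^*))$.

\medskip
\textbf{(3)} \emph{The set $E$ fills half of $Q_{\delta r}(z^*)$.} Since $w(z^*)=\varepsilon<\gamma/6$, Lemma \ref{lem:growth} with $h=1/6$ shows that $w<1/6$ on at least half of $Q_{\delta r}(z^*)$. At those points $u<u(z^*)+1/6\le1/2$. Therefore
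\[
|E\cap\cB_{2r}(y,s)|\ge\tfrac12|Q_{\delta r}|=c|\cB_{2r}|,
\]
and \eqref{eq:density} is proved.

\medskip
By Vitali's covering lemma, among the balls in \eqref{eq:density} there is a countable disjoint family $\{\cB^i\}$ such that the concentric balls with five times the radius cover $V$. Hence
\[
|V|\le5^{n+2}\sum_i|\cB^i|\le\frac{5^{n+2}}{c}\sum_i|E\cap\cB^i|\le\frac{5^{n+2}}{c}|E|.
\]
As $|V|$ is a positive universal constant, the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:below}]
Let $\eta$ be the constant from Lemma \ref{lem:measure}. Take $\rho,\gamma$ from Lemma \ref{lem:growth} for $\kappa=1/8$ and $\mu=1/2$, and set $\theta:=\min(\gamma/2,1/8)$.

If $m\ge1/8$, then $u-m\in\cS_{1/8}(Q_2)$ by \eqref{eq:regime}, and $u-m\ge\omega/2$ on at least half of $Q_1$. Lemma \ref{lem:growth} gives $u-m\ge\gamma\omega/2$ in $Q_\rho$.

If $m<1/8$, we use that $m+\omega/2\ge1/2$, so that $|\{u\le1/2\}\cap Q_1|<\eta|Q_1|$. For each $z\in Q_{1/2}$ we have $Q_1(z)\subset Q_2$ and $Q_{1/2}(z)\subset Q_1$. Lemma \ref{lem:measure}, translated to $z$, then forces $u(z)>1/4\ge m+\omega/8$.
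\end{proof}

\section{Improvement from above}\label{sec:above}

As in \cite{CLS}, we truncate $u$ and absorb the gradient term with a convex change of the unknown.

\begin{proof}[Proof of Lemma \ref{lem:above}]
Let $p:=1+\Lambda/\lambda$ and $w:=1-\max(u,1/2)^p$. We check that $w\in\cS_{1/2}(Q_2)$. Let $\psi$ touch $w$ from below at $z$. If $u(z)\le1/2$, then $w$ attains its maximum at $z$. Hence $\p_t\psi\ge0$ and $D^2\psi\le0$ at $z$, which implies the required inequality. If $u(z)>1/2$, then $\phi:=(1-\psi)^{1/p}$ touches $u$ from above at $z$, and at that point
\begin{align*}
-\p_t\psi=p\phi^{p-1}\p_t\phi
&\le p\phi^{p-1}\big(\phi\cM^+(D^2\phi)+\lambda(p-1)|D\phi|^2\big)\\
&\le p\phi^{p-1}\cM^+\big(\phi D^2\phi+(p-1)D\phi\otimes D\phi\big)\\
&=\phi\cM^+(-D^2\psi)=-\phi\cM^-(D^2\psi).
\end{align*}
Since $\phi(z)\in[1/2,1]$, the required inequality follows from \eqref{eq:pucci}.

Note that $m+\omega/2=1-\omega/2\ge1/2$. So on $\{u\le m+\omega/2\}$ we have $w\ge1-(1-\omega/2)^p\ge\omega/2$. Lemma \ref{lem:growth}, with $\kappa=1/2$ and $\mu=\eta$, yields
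\[
\gamma\omega/2\le w\le1-u^p\le p(1-u)\qquad\text{in } Q_\rho,
\]
and we take $\theta:=\gamma/(2p)$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $\eta$ from Lemma \ref{lem:below}, and let $\rho$ and $\theta$ be the smaller of the values given by Lemmas \ref{lem:below} and \ref{lem:above}. Set $r_k:=\frac12(\rho/4)^k$, and define $\alpha\in(0,1/2)$ by $(\rho/4)^{2\alpha}=1-\theta$.

Let $z_0=(x_0,t_0)\in B_{1/2}\times(-1/2,0]$. We construct intervals $[m_k,M_k]\subset[0,1]$ of length $(1-\theta)^k$ such that
\begin{equation}\label{eq:induction}
m_k\le u\le M_k\qquad\text{in } D_k:=B_{r_k}(x_0)\times(t_0-r_k^2/M_k,\,t_0]\subset Q_1.
\end{equation}
For $k=0$ we take $[0,1]$. If \eqref{eq:induction} holds for some $k$, then by Remark \ref{rem:scaling}
\[
v(x,t):=\frac1{M_k}\,u\Big(x_0+\frac{r_k}{2}x,\ t_0+\frac{r_k^2}{4M_k}t\Big)
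\]
is a solution in $Q_2$ with values in $[m_k/M_k,1]$. One of Lemmas \ref{lem:below} and \ref{lem:above} applies to $v$. In either case there is an interval $[m_{k+1},M_{k+1}]\subset[m_k,M_k]$ of length $(1-\theta)^{k+1}$ that contains the values of $u$ on
\[
B_{2r_{k+1}}(x_0)\times(t_0-4r_{k+1}^2/M_k,\,t_0]\subset D_k.
\]
This cylinder contains $D_{k+1}$, because $M_{k+1}\ge M_k-\theta(M_k-m_k)\ge M_k/2$. The induction is complete.

Now let $z=(x,t)\ne z_0$ be another point of $B_{1/2}\times(-1/2,0]$. By symmetry we may assume $t\le t_0$. Put $d:=|x-x_0|+|t-t_0|$. If $d<1/4$, choose $k\ge0$ with $r_{k+1}\le\sqrt d<r_k$. Since $M_k\le1$, we have $z\in Q_{r_k}(z_0)\subset D_k$, and so
\[
|u(z)-u(z_0)|\le(1-\theta)^k\le2(1-\theta)^{k+1}=2(2r_{k+1})^{2\alpha}\le2(4d)^\alpha.
\]
If $d\ge1/4$, the same bound follows from $0\le u\le1$. This proves the theorem with $C=5$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
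Suppose that $B_{2r}(x_0)\times(t_0-2r,t_0]\subset D$, and let $A:=B_r(x_0)\times(t_0-r,t_0]$. Let $M\ge1$ be an upper bound for $u$ on the compact set $\overline{B_{3r/2}(x_0)}\times[t_0-3r/2,t_0]$, and let $R:=\min(1,r/2)$. For each $(y,s)\in A$, the function $M^{-1}u(y+Rx,s+M^{-1}R^2t)$ is a solution in $Q_1$ with values in $[0,1]$. Taking for $(y,s)$ the later of two points of $A$, Theorem \ref{thm:main} bounds the H\"older quotient of $u$ uniformly over the pairs at distance less than $R^2/(2M)$. For the remaining pairs it suffices that $0\le u\le M$.
\end{proof}

\section{Conclusion and further directions}\label{sec:end}

The term $\lambda|Du|^2$ and the viscosity condition on the free boundary were used only once, in Lemma \ref{lem:contact}. Everywhere else the equation was evaluated where the rescaled solution lies between two universal positive constants. Some condition on the free boundary is necessary. For $n\ge3$, the functions
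\[
u_a(x):=\big(\max\{1-(a/|x|)^{n-2},0\}\big)^{1/2}
\]
are continuous, take values in $[0,1]$, and solve $\p_tu=u\Delta u+|Du|^2$ wherever they are positive, but they are not equicontinuous as $a\to0^+$.

As in \cite{CLS}, the measure estimate uses only the super-solution property. The bound $u\le1$ in Lemma \ref{lem:measure} is no restriction, since $\min(u,1)$ is a super-solution whenever $u$ is.

We have not addressed the two-phase and non-local problems proposed at the end of \cite{CLS}. Since our argument does not differentiate a contact map, a natural first question in those settings is whether some family of test functions satisfies an analogue of Lemma \ref{lem:contact}.

\end{document}
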